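# An Open Set of Stochastic Functional Kolmogorov Equations in Which Persistence and Extinction Are Both Dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criteria for persistence and extinction of stochastic Kolmogorov equations are expected to be sharp outside a thin set of critical cases. We prove that no threshold criterion has this property, whatever quantities it is built from. For every $n\ge10$ and every delay $r\ge0$, we construct an open set of nondegenerate $n$-species equations in which almost every system is strongly stochastically persistent, while a dense $G_\delta$ set of systems goes extinct in time average. The invasion rates of missing species stay away from zero on this set. The outcome depends on an arithmetic property of these rates. With one more species, we obtain an affine family in which almost sure exponential extinction holds on an open dense set of parameters, and persistence holds on a set of nearly full measure.

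## 1. Introduction

A community of $n$ species in a fluctuating environment, with growth rates that may depend on the recent past, is described by the stochastic functional Kolmogorov equation

$$dX_i(t)=X_i(t)f_i(X_t)\,dt+X_i(t)g_i(X_t)\,dE_i(t),\qquad i=1,\dots,n. \tag{1.1}$$

The basic problem is to find necessary and sufficient conditions for all the species to persist.

The known answers use invasion rates, the mean growth rates of rare species. Without delay they are due to Schreiber, Benaïm and Atchadé [16], Benaïm [1], and Hening and Nguyen [7]. Nguyen, Nguyen and Yin [12, 13] developed the theory for (1.1), and [4, 14] contain recent extensions. Generic systems of at most three species were classified by Hening, Nguyen and Schreiber [8]. Lotka–Volterra systems with Volterra–Lyapunov stable interactions were classified in [15].

This literature sets aside *critical cases*, in which some threshold vanishes, and regards them as negligible. In [13], persistence and extinction are presented as complementary apart from such cases. In [8], the generic classification is conjectured to extend to all dimensions.

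Obstacles are known in related settings. Hofbauer and Schreiber [9] found open sets of ordinary differential equations that are not permanent and have no attractor in the boundary. For random walks on two-dimensional complexes, recurrence depends on scattering probabilities as well as on drifts [3]. Stability of exactly tuned walks in an orthant is undecidable [5]. These results leave open the possibility that better thresholds decide persistence outside a thin set.

We rule out this possibility. For $n\ge10$, **the boundary between the persistent and the non-persistent systems has nonempty interior**. The statement is in the spirit of Smale's theorem that structural stability is not dense [17], but it holds despite nondegenerate noise.

The mechanism is as follows. A first group of species produces crashes, in which some density falls to $e^{-L}$. The tail of $L$ is a power slightly steeper than $1/L$, so the mean recovery time is finite. Each crash is then passed to a second group. There two log-densities evolve by a piecewise linear map, and their ratio follows a tent map. The initial ratio is a number determined by the invasion rates. Noise blurs it by only about $L^{-1/2}$, so deeper crashes read more of its digits. For almost every number, the crash dies down. For a dense set of numbers, the ratio lands on an unstable periodic orbit along which $L$ grows to $L^{1+\beta}$, and the mean recovery time becomes infinite.

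Several ingredients are borrowed. Linear motion along faces comes from the theory of random walks in orthants [11]. Random choice between outgoing faces, as a source of heavy tails, comes from [3]. Chaotic piecewise linear return maps near heteroclinic networks appear in [2]. The new element is a resonance between the heavy tail and the chaotic map which no small perturbation of the equation removes.

Section 2 states the results and defines a reference equation. Section 3 describes deep crashes for all nearby equations. Section 4 proves the main theorem, and Section 5 gives its consequences.

## 2. Formulation and Main Results

We use the following notation.

| Symbol | Meaning |
|---|---|
| $\mathcal C_+$, $\mathcal C_+^\circ$ | continuous maps from $[-r,0]$ to $[0,\infty)^n$, to $(0,\infty)^n$ |
| $X_t$ | the segment $s\mapsto X(t+s)$, $s\in[-r,0]$ |
| $\lvert x\rvert$, $\lVert\varphi\rVert$ | $\sum_i\lvert x_i\rvert$ and $\max_{i,s}\lvert\varphi_i(s)\rvert$ |
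| $\lVert\xi\rVert_p$ | the $L^p$ norm of a random vector |
| $E$, $\Sigma$ | $\Gamma^\top B$ and $\Gamma^\top\Gamma$, with $B$ a standard Brownian motion in $\mathbb R^n$ |
| $u(x)$ | $x/(1+x)$, applied coordinatewise |
| $Y_i$ | $-\log X_i$, the *depth* of species $i$ |

Let $\mathfrak B$ be the Banach space of maps $F:\mathcal C_+\to\mathbb R^n$ with finite norm
$$\sup_\varphi|F(\varphi)|+\sup_{\varphi\ne\varphi'}\frac{|F(\varphi)-F(\varphi')|}{\|u\circ\varphi-u\circ\varphi'\|}.$$
A *system* is a triple $(f,g,\Gamma)\in\mathfrak B\times\mathfrak B\times\mathbb R^{n\times n}$ with $\inf g_i>0$ for all $i$ and $\Gamma$ invertible. The systems form an open set $\mathfrak S$. The invasion rates of an invariant probability measure $\pi$ are
$$\lambda_i(\pi)=\int\big(f_i-\tfrac12\Sigma_{ii}g_i^2\big)\,d\pi .$$

**Definition 2.1.** A system is *persistent* if it has an invariant probability measure on $\mathcal C_+^\circ$ to which the law of $X_t$ converges weakly from every $\varphi\in\mathcal C_+^\circ$.

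**Definition 2.2.** A system is *extinct on average* if, for all $\varphi\in\mathcal C_+^\circ$ and $0<p<1/4$,
$$\lim_{T\to\infty}\frac1T\int_0^T\mathbb E_\varphi\min_i\|X_{i,t}\|^p\,dt=0 .$$

The first property implies strong stochastic persistence in the sense of [13]. The second is the form of extinction in [13, Theorem 2.1].

For $n\ge10$, define $\psi\in\mathfrak B$ by
$$\psi_5(\varphi)=\prod_{j\notin\{4,5,6\}}u(\varphi_j(0)),\qquad \psi_i=0\quad(i\ne5).$$
A *$\psi$-line* is a family $(f+\theta\psi,g,\Gamma)$, $\theta\in\mathbb R$.

**Theorem 2.1.** *For every $n\ge10$ and $r\ge0$ there is an open ball $\mathcal U\subset\mathfrak S$ with the following properties.*

*(a) On every $\psi$-line, Lebesgue-almost every point of $\mathcal U$ is persistent.*

*(b) The systems that are extinct on average form a dense $G_\delta$ subset of $\mathcal U$, and of its intersection with every $\psi$-line.*

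*(c) Every system in $\mathcal U$ satisfies Assumptions 2.1, 2.2 and 2.4 of [13]. For every ergodic measure $\pi$ on the boundary, all missing species have $|\lambda_i(\pi)|\ge1/20$, and at least one has $\lambda_i(\pi)>0$.*

**Theorem 2.2.** *Let $n\ge11$, $r\ge0$ and $\eta>0$. There is a line segment in $\mathfrak S$ with the following two properties. On an open dense subset of it, $\limsup_{t\to\infty} t^{-1}\log X_n(t)<0$ almost surely for every $\varphi\in\mathcal C_+^\circ$. The persistent systems occupy at least a fraction $1-\eta$ of its length.*

**Remark.** Part (a) says that persistence is prevalent in $\mathcal U$ in the sense of [10]. Part (c) says that no system in $\mathcal U$ has a vanishing external invasion rate. We do not know whether Theorem 2.1 holds for $4\le n\le9$, or within the Lotka–Volterra class.

### The reference system

Partition the species into *guilds*. The pairs $P_0=\{5,6\}$, $P_1=\{7,8\}$ and $P_2=\{9,10\}$ are guilds, and every other species is a guild by itself. Join the guilds by the edges
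$$3\to1\to2\to3,\qquad 1\to4\to P_0,\qquad P_0\to P_1\to P_2\to P_0,\qquad i\to3\ \ (i>10).$$
Guild 1 has two successors and every other guild has one.

Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,R]$ and $\chi=1$ on $[R+1,\infty)$, and write $\chi_j=\chi(y_j)$. For a species $i$ in a guild $K$, put
$$q_i(y)=\sum_{J\to K}\ \sum_{\emptyset\ne S\subset J}\alpha_i^S\prod_{j\in S}\chi_j\prod_{j\notin S\cup K}(1-\chi_j).$$
The reference system has no delay. It is given by $g_i=1$, $\Gamma=\mathrm{Id}$ and
$$f_i^0(x)=\frac12+\frac{1-x_i}{1+x_i}-q_i(-\log x).$$
In terms of depths it reads
$$dY_i=\big(-\tanh(Y_i/2)+q_i(Y)\big)dt-dB_i. \tag{2.1}$$

The coefficients $\alpha_i^S$ are fixed through target velocities $\bar v^S\in\mathbb R^K$, which involve two parameters $G\in[1,2]$ and $\gamma\in[1,1.01]$. On the edge $2\to3$, let $\bar v=G$. On every other edge leaving a single species, let all entries of $\bar v$ equal 1. On an edge leaving a pair $\{a,b\}$ with $a<b$, let
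$$\bar v^{\{a,b\}}=\gamma\big(\tfrac74,\tfrac14\big),\qquad \bar v^{\{a\}}=\gamma\big(\tfrac18,\tfrac78\big),\qquad \bar v^{\{b\}}=\gamma\big(\tfrac1{10},\tfrac{17}{20}\big). \tag{2.2}$$
Let $\omega$ be the mean of $1-\chi$ under the stationary law of $dY=-\tanh(Y/2)dt-dB$. With $N=n-|J|-|K|$, define $\alpha$ by
$$\omega^N\alpha_i^J=1+\bar v_i^J,\qquad \omega^N\big(\omega\alpha_i^S+(1-\omega)\alpha_i^J\big)=1+\bar v_i^S\quad(S\ne J). \tag{2.3}$$
As $R\to\infty$, we have $\omega\to1$. We fix $R$, depending only on $n$, so large that all $\alpha_i^S$ lie in $[1.09,4]$ and Lemma 3.2 holds.

The set $\mathcal U$ will be the ball of radius $\varepsilon$ about this system. The numbers $\gamma$, $G$ and $\varepsilon$ are chosen in Section 4.

## 3. Technical Results

### 3.1. Well-posedness and a dichotomy

For every system, both $Y$ and $u(X)$ solve functional equations with bounded Lipschitz coefficients. Solutions are therefore global and unique. We use one outside result, from [6, Section 3]:

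> A stochastic delay equation in $\mathbb R^n$ with globally Lipschitz coefficients, whose diffusion matrix has a uniformly bounded inverse, has at most one invariant probability measure. If it has one, the transition probabilities converge weakly to it from every initial segment.

Put
$$H(x)=\prod_iu(x_i)\big(1-u(x_i)\big),\qquad h_T=\sup_\varphi\frac1T\int_0^T\mathbb E_\varphi H(X(t))\,dt,\qquad h=\inf_{T>0}h_T .$$

**Lemma 3.1.** *The function $h$ is upper semicontinuous on $\mathfrak S$, and*
$$\limsup_{t\to\infty}\frac1t\int_0^tH(X(s))\,ds\le h\quad\text{a.s.}$$
*The following are equivalent: $h>0$; there is an invariant probability measure $\pi$ on $\mathcal C_+^\circ$; the system is persistent. In that case $\pi(H)=h$.*

*Proof.* Each $h_T$ is continuous on $\mathfrak S$ by Gronwall's inequality. The almost sure bound follows from the martingale strong law, applied to blocks of length $T$.

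The segments of $u(X)$ form a Feller process on $C([-r,0];[0,1]^n)$, and their laws at times $t\ge r$ are uniformly tight. Take nearly maximizing initial segments in $h_T$ and let $T\to\infty$. A limit point $\nu$ of the mean occupation measures is invariant and satisfies $\nu(H)\ge h$. The interior of the cube and its complement are both invariant. So if $h>0$, the normalized restriction of $\nu$ to the interior is an invariant measure $\pi$ with $\pi(H)\ge h$.

Conversely, any invariant $\pi$ on $\mathcal C_+^\circ$ has $0<\pi(H)\le h_T$ for all $T$. The result quoted from [6], applied to $Y$, completes the proof. ∎

### 3.2. Pathwise estimates

From now on, the system lies within a small distance $\varepsilon$ of the reference system. Then $dY_i=b_i(Y_t)dt-g_i\,dE_i$, and the coefficients differ from those of (2.1) by $O(\varepsilon)$, in both supremum and Lipschitz norm. Unless stated otherwise, **constants $C,c>0$ do not depend on $\gamma$, $G$, the system, or the initial segment.**

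Call a species *rare* if $Y_i\ge R+1$, and a guild rare if it has a rare member. Call species $i$ *pushed* if $q_i(Y)>0$. The definition of $q$ gives the following rule.

**(P)** *The edge $J\to K$ contributes no push while some species outside $J\cup K$ is rare.*

While $j$ is not pushed, the drift of $\cosh(Y_j/4)$ is at most $C-c\cosh(Y_j/4)$. The coefficients are bounded. So if $j$ is not pushed before a stopping time $\sigma$, then
$$\mathbb E\big[e^{\|Y_{j,t}\|/4};\,t\le\sigma\big]\le C\big(1+e^{|Y_j(0)|/4-ct}\big),\qquad t\ge r. \tag{3.1}$$
Since $q\ge0$, the same bound holds for the negative part $Y_j^-$ without any restriction.

We also use the following fact. There is $t_1>0$ such that
$$\mathbb P\big(|Y(t_1)-Y(0)-w|\le1\big)\ge c(N)>0\qquad\text{for all }|w|\le N. \tag{3.2}$$
To see this, take $t_1$ so small that the probability is at least $1/2$ after a Girsanov change adding the drift $w/t_1$. Then apply the Cauchy–Schwarz inequality.

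**Lemma 3.2.** *Let $\delta_0=1/(100n)$ and $\ell,\Theta\ge1$. Outside an event of probability at most $C\Theta e^{-c\ell}$, the following hold for all $i$, all $s\in[0,\Theta]$ and all $t\ge s$.*

*(i) $|\int_s^tg_i\,dE_i|\le\delta_0(t-s)+\ell$. Hence $|Y(t)-Y(s)|\le C(t-s+\ell)$.*

*(ii) If $i$ is not pushed on $[s,t]$, then $\int_s^t\chi(Y_i)\le\delta_0(t-s)+C(Y_i(s)^++\ell)$.*

*(iii) If $t\le\Theta$, then $Y_i(t)^-\le\big(Y_i(s)^--\frac{t-s}2\big)^++C\ell$. The same holds for positive parts if $i$ is not pushed on $[s,t]$.*

*Proof.* A continuous martingale with $M(0)=0$ and $d\langle M\rangle\le2\,dt$ satisfies
$$\mathbb P\big(|M(t)|>\delta t+\ell\text{ for some }t\big)\le2e^{-\delta\ell}.$$
A union bound over integer starting times gives (i).

For (iii), apply (i) from the last time at which the relevant part of $Y_i$ was at most 3, or from $s$ if there is no such time. Beyond level 3, the restoring drift exceeds $0.8$.

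For (ii), let $\phi(y)=\int_{-\infty}^y\min(1,e^{(x-R)/2})\,dx$, so that $0\le\phi\le2+y^+$. While $i$ is not pushed, the drift of $\phi(Y_i)$ is at most $-\frac12\mathbf 1_{\{Y_i\ge R\}}+10e^{-R/2}$. Take $R$ so large that $10e^{-R/2}\le\delta_0/4$, and bound the martingale part as in (i), with $\delta=\delta_0/4$. ∎

**Lemma 3.3.** *There is $C_1$ with the following property. Let $J\to K$ and $\ell\ge1$, and suppose $Y_j(0)\le\ell$ for $j\notin J\cup K$. If $J=1$, suppose also that $Y_K(0)\ge2C_1\ell$. Then with probability at least $1-Ce^{-c\ell}$,*
$$Y_i(t)\ge Y_i(0)+t/20-C_1\ell\qquad(i\in K)$$
*for as long as $J$ remains rare.*

*Proof.* By (P), no species outside $J\cup K$ is pushed while $J$ is rare. For $J=1$ this also requires $K$ to be rare, which the asserted bound maintains if $C_1>R+1$. While $J$ is rare,
$$q_i\ge1.09\Big(1-\sum_{j\notin J\cup K}\chi_j\Big).$$
Integrate, using Lemma 3.2(i) and (ii) with $s=0$. ∎

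When species 1 is rare, species 2 and 4 are both pushed, and each blocks the push on the other by becoming rare. The next lemma shows that one of them soon escapes. In it we replace $\chi_1$ by 1, which changes nothing while species 1 is rare.

**Lemma 3.4.** *Let $Z=|\min(Y_2,Y_4)|+\sum_{j\ne1,2,4}|Y_j|$, and suppose $Z(0)\le N$. With probability at least $1-Ce^{-cN}$, at time $t=N^3$ we have $Z\le CN$ and $\max(Y_2,Y_4)\ge t/40$.*

*Proof.* We may assume $N$ is large. Species $j\ne1,2,4$ are never pushed. Neither 2 nor 4 is pushed while $\min(Y_2,Y_4)\ge R+1$. So Lemma 3.2(iii) gives $Z\le C_2N$ on $[0,t]$, with the stated probability.

The drift bound behind (3.1) also holds for $\exp(\min(Y_2,Y_4)/4)$, since the local time in Tanaka's formula has a negative sign. Hence there is a constant $N_0$ such that, from any state with $Z\le C_2N$, we have $Z\le N_0$ at a time $CN$ later with probability at least $1/2$.

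Fix a constant $N_1>N_0+1$ for which Lemma 3.3 with $\ell=N_1$ has probability at least $1/2$. By (3.2), with probability at least $c$ the larger of $Y_2,Y_4$ next rises above $2C_1N_1$, while the coordinates entering $Z$ stay below $N_1$. By Lemma 3.3, it then reaches $2C_1C_2N$ within time $CN$, with probability at least $1/2$.

This trial lasts at most $CN$ and succeeds with probability at least $c$. One of $N$ successive trials therefore succeeds before time $t/2$, except with probability $Ce^{-cN}$. From that moment on, apply Lemma 3.3 with $\ell=C_2N$. ∎

### 3.3. Averaging on a face

A *face* is a set $A=S\cup K$, where $J\to K$ and $\emptyset\ne S\subset J$. Let $I=A^c$. Let $\hat Y$ be the depth process of the species in $I$ when $X_A=0$, and let $P_t$ be the semigroup of its segments. By (P), none of these species is pushed. Write $\hat b,\hat g$ for $b_A,g_A$ evaluated at $X_A=0$. Put
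$$V(y)=e^{\|y\|/8},\qquad d(y,y')=\big(V(y)+V(y')\big)\|y-y'\|.$$

**Lemma 3.5.** *The functions $P_t\hat b$ converge to a constant $v^A\in\mathbb R^A$. The function $\Phi=\int_0^\infty(P_t\hat b-v^A)\,dt$ satisfies*
$$|\Phi(y)|\le C(1+\|y\|),\qquad|\Phi(y)-\Phi(y')|\le Cd(y,y').$$
*As $\varepsilon\to0$, we have $v_i^A\to-1$ for $i\in S$ and $v_i^A\to\bar v_i^S$ for $i\in K$.*

*Proof.* Drive two copies, started from $y$ and $y'$, by the same noise. Their difference $\Delta$ satisfies $d\Delta_j=-a_j\Delta_j\,dt+dR_j$. Here $a_j>0$ is a difference quotient of $\tanh(\cdot/2)$, and $\sup_{t\le T}|R_j(t)|$ has $L^2$ norm at most $C_T\varepsilon\|y-y'\|$.

Let $W=V(y)+V(y')$, and let $\kappa_T\le1$ be the $L^2$ norm of $\max_j\exp(-\int_0^{T-r}a_j)$. Variation of constants, (3.1) and the Cauchy–Schwarz inequality give
$$\mathbb E\,d(\hat Y_T,\hat Y'_T)\le C(1+e^{-cT}W)(\kappa_T+C_T\varepsilon)\|y-y'\|.$$
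If $W\ge8C$ and $T$ is large, then $C(1+e^{-cT}W)\le W/4$. If $W<8C$, then $\kappa_T\to0$ uniformly as $T\to\infty$. Indeed, by (3.1), with probability close to one both copies spend half of the time together in a fixed bounded set, where $a_j$ is bounded below.

So for a large $T$ and small $\varepsilon$, the right side is at most $d(y,y')/2$. Iterating,
$$|P_t\hat b(y)-P_t\hat b(y')|\le Ce^{-ct}d(y,y').$$
Taking $y'=\hat Y_s$ and averaging gives $|P_{t+s}\hat b-P_t\hat b|\le Ce^{-ct}V^2$. Thus $v^A$ exists, and
$$|P_t\hat b-v^A|\le C\min(1,e^{-ct}V^2).$$
Both bounds on $\Phi$ follow.

The convergence rate is uniform, so $v^A$ depends continuously on the system. In the reference system the coordinates of $\hat Y$ are independent, and (2.3) gives the stated values. ∎

We say that an event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(L^{-k})$ for every $k$, uniformly over the initial segments considered.

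**Lemma 3.6.** *Let $\ell=L^{1/40}$. Suppose that $|Y_I(0)|\le\ell^{3/2}$, and that $Y_i\ge\ell$ on $[-r,0]$ for $i\in A$. Let $\sigma$ be the first time a coordinate in $A$ falls below $\ell$. There is a discrete-time martingale $M$ with $M(0)=0$ such that w.o.p.*
$$Y_A(m)=Y_A(0)+mv^A+M(m)+O(\ell^2)\quad\text{for all integers }m\le\min(\sigma,3L).$$
*The increments $M(m+1)-M(m)$ have $L^p$ norm at most $C_p$. Their conditional covariance is at least $\frac14\mathrm{Id}$ on $\{\ell^2\le m<\sigma\}$.*

*Proof.* At time $m$, start $\hat Y$ from the segment $Y_{I,m}$, using the same noise as $Y$. Put
$$D_m=\int_0^1\big(\hat b(\hat Y_s)-v^A\big)ds+\Phi(\hat Y_1)-\Phi(\hat Y_0)-\int_0^1\operatorname{diag}\hat g(\hat Y_s)\,dE_A(m+s).$$
By the definition of $\Phi$, this has conditional mean zero. Let $M$ have increments $D_m\mathbf 1_{\{\ell^2\le m<\sigma\}}$. The moment bounds follow from (3.1) and the linear growth of $\Phi$.

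The process $\hat Y$ is driven by $E_I$ alone, and $E_A$ has a component independent of $E_I$ with covariance close to the identity. Conditioning on $E_I$ gives the covariance bound.

Before time $\sigma$, the coefficients along $Y$ differ from their values at $X_A=0$ by $O(e^{-\ell})$. Gronwall's inequality on a unit interval, Lemma 3.5 and (3.1) therefore give, for $m\ge\ell^2$,
$$\mathbb E\Big[\big|Y_A(m+1)-Y_A(m)-v^A+\Phi(Y_{I,m+1})-\Phi(Y_{I,m})-D_m\big|;\ m+1\le\sigma\Big]\le Ce^{-\ell}.$$
Sum over $m$. W.o.p. the remaining values of $\Phi$ are $O(\ell)$ by (3.1), and the first $\ell^2$ steps contribute $O(\ell^2)$. ∎

### 3.4. Passage from one guild to the next

For each edge $J\to K$ we define a map $T:\mathbb R_+^J\to\mathbb R_+^K$. It sends $-v_S^{S\cup K}$, padded with zeros, to $v_K^{S\cup K}$, for each nonempty $S\subset J$. If $J$ is a single species, $T$ is linear.

If $J=\{a,b\}$, let $T^0$ be the linear map with this property for $S=J$ and $S=\{a\}$. Let $T^1$ be the one for $S=J$ and $S=\{b\}$. Put $T=T^0$ on the cone between the first axis and $-v_J^{J\cup K}$, and $T=T^1$ on the rest of the quadrant. The map $T$ is continuous. The *direction* of $z\in\mathbb R^2$ is $s(z)=(z_1-z_2)/(z_1+z_2)$.

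A point $y\in\mathbb R^n$ is *$J$-loaded*, with *load* $z=y_J^+$ and *size* $L=|z|$, if $y_i\ge-L^{1/20}$ for all $i$ and $y_j\le L^{1/20}$ for $j\notin J$. This term always refers to the present value. The history is arbitrary.

**Proposition 3.1.** *Let $Y(0)$ be $J$-loaded, with load $z$ and size $L$. There are a stopping time $\sigma\le7L$ and an $\mathcal F_\sigma$-event of overwhelming probability on which the following hold. We have $\sigma\ge cL$. Throughout $[0,\sigma]$, the guild $J$ is rare and $|Y|\ge cL$. The point $Y(\sigma)$ is $K$-loaded for a successor $K$ of $J$, with load*
$$z'=Tz+O(L^{2/3}). \tag{3.3}$$

*If $J$ is a pair, there are also a random symbol $\iota\in\{0,1\}$ and centered random vectors $\xi,\xi'$ such that, for all $a,a'\in\mathbb R^2$,*
$$\|\xi\|_p+\|\xi'\|_p\le C_p\sqrt L,\qquad\mathbb E(a\cdot\xi+a'\cdot\xi')^2\ge cL|a'|^2. \tag{3.4}$$
*On the same event, $|\xi|+|\xi'|\le L^{2/3}$, the value $\iota=1$ occurs only if $s(z)\le1/20$, and*
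$$z'=T^\iota(z+\xi)+\xi'+O(L^{1/5}). \tag{3.5}$$

We call the piece of path on $[0,\sigma]$ a *leg*. The leg *succeeds* if these conclusions hold.

*Proof.* Use Lemma 3.2 with $\ell=L^{1/40}$ and $\Theta=7L$. All pathwise statements below hold w.o.p. If one is seen to fail, we stop.

First wait until $t_0=L^{1/5}$. This moves $Y$ by $O(L^{1/5})$. Apply Lemma 3.3, preceded by Lemma 3.4 when $J=1$. From time $t_0/2$ on, and for as long as $J$ is rare, all members of one successor $K$ have depth at least $ct$. By (P), no species outside $K$ is pushed during this period. So from time $t_0$ on, all negative parts and all depths outside $J\cup K$ are $O(\ell)$.

Fix a large constant $C_3$, and let $S=\{i\in J:Y_i(t_0)>C_3\ell\}$. Run the process in unit steps until a member of $S$ has depth at most $C_3\ell$. Remove such members from $S$, and repeat until $S$ is empty. This defines $\sigma$.

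There are at most two stages. By Lemma 3.2, each lasts at most $3L$, and Lemma 3.6 applies throughout it with $A=S\cup K$. Some member of $J$ has depth at least $L/4$ up to time $cL$, and afterwards the members of $K$ have depth at least $ct$. This gives the lower bounds on $\sigma$ and $|Y|$.

Let $\xi$ and $\xi'$ be the sums, over the stages, of the $J$- and $K$-components of the stopped martingales, with absent components set to zero. They are centered. Burkholder's inequality gives the moment bounds in (3.4), and hence $|\xi|+|\xi'|\le L^{2/3}$ w.o.p. The variance bound follows from orthogonality of martingale increments, since w.o.p. there are at least $cL$ nondegenerate ones.

Let $t_S$ be the duration of the stage with set $S$. The members of $J$ finish at depth $O(\ell)$, so Lemma 3.6 gives
$$z+\xi=-\sum_St_Sv_S^{S\cup K}+O(L^{1/5}),\qquad z'=\sum_St_Sv_K^{S\cup K}+\xi'+O(L^{1/5}).$$
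For a pair, put $\iota=1$ if the stage $S=\{b\}$ occurs and $\iota=0$ otherwise. The sum in the first identity, with its minus sign, lies in the cone where $T=T^\iota$. This proves (3.3), (3.5) and the assertion about $s(z)$.

Finally, $|z'|\ge cL$ and all other coordinates are $O(\ell)$. So $Y(\sigma)$ is $K$-loaded. ∎

**Lemma 3.7.** *Let $|Y(0)|=L$. W.o.p. there is a time in $[1,CL]$ at which either $|Y|\le2\sqrt L$, or $Y$ is loaded with size in $[\sqrt L,CL]$.*

*Proof.* Use Lemma 3.2 with $\ell=L^{1/200}$ and $\Theta=L^2$. After time $2L$, all negative parts are $O(\ell)$. Now wait until, for some edge $J\to K$, all depths outside $J\cup K$ are at most $C\ell$. Until then no species is pushed, so the wait is $O(L)$.

Suppose a member of $J$ then has depth above $L^{1/50}$. By Lemmas 3.3 and 3.4, within time $O(\ell^3)=o(L^{1/50})$ a successor of $J$ becomes rare, and it stays rare while $J$ is. Rename that successor $K$. The depths outside $J\cup K$ are still $O(\ell)$, and no species outside $K$ is pushed any more.

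In either case, within a further time $O(L)$ all depths outside $K$ are at most $L^{1/50}$. If $|Y_K^+|\ge\sqrt L$ at that time, then $Y$ is $K$-loaded. Otherwise $|Y|\le2\sqrt L$. ∎

A *round* starts from a 3-loaded state. It *returns* if it consists of successful legs $3\to1\to2\to3$. It *exits* if it consists of successful legs $3\to1\to4$.

**Lemma 3.8.** *Let $\eta>0$. If $\varepsilon$ is small and $L$ is large, a round of size $L$ returns with probability at least $\frac12-\eta$, and exits with probability at least $\frac12-\eta$. A return multiplies the size by a factor within $\eta$ of $G$, and an exit by a factor within $\eta$ of 1.*

*Proof.* The claim about sizes follows from (3.3) and Lemma 3.5. It remains to compare species 2 and 4. Fix a small $\eta'>0$.

For a constant $D>R+1$, let $\zeta$ be the first time $Y_3=D$. We claim that the variables $Y_j(\zeta)$, $j\ne1,3$, are tight as $L\to\infty$, with a bound independent of $D$. W.o.p. species 1 is rare between the time $t_0$ of the first leg and $\zeta$, and we stop if it is not. No other species is pushed in this period.

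Let $Q=e^{-a(Y_3-D)}$, with $a$ a small constant. The drift of $Q$ lies between $aQ/2$ and $2aQ$. So the drift of $Q\cosh(Y_j/4)$ is at most $CQ$. Since $Q\le1$, we have $\mathbb E\int Q\,dt\le2/a$. At time $t_0$, the product $Q\cosh(Y_j/4)$ is at most 1 w.o.p. Its mean at the stopping time is therefore at most $1+2C/a$. This proves the claim. Choose $N_0$ such that all these $|Y_j(\zeta)|$ are at most $N_0$ with probability at least $1-\eta'$.

W.o.p. $Y_1(\zeta)\ge cL$, so we may replace $\chi_1$ by 1. In the reference system, the other coordinates then form a diffusion that is symmetric under the exchange of 2 and 4. Start it with $Y_3=D$ and with the remaining coordinates bounded by $N_0$.

For large $D$, species 3 stays rare until time $D/2$ with probability close to one. While it does, $Y_2$ and $Y_4$ are independent copies of one ergodic diffusion on the line, and they do not affect the remaining coordinates. So we can choose $D$ such that the law at time $D/2$ is within $\eta'$ of its mirror image in total variation.

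Now apply Lemma 3.4 with a large constant $N$. Each of species 2 and 4 has probability at least $\frac12-2\eta'$ of having depth at least $N^3/40$ at time $N^3$, with $Z\le CN$. If $\varepsilon$ is small, Gronwall's inequality keeps the actual process within distance 1 of the reference process over this fixed time, with probability at least $1-\eta'$. By Lemma 3.3, the leading species then keeps sinking linearly while species 1 is rare, with probability at least $1-\eta'$. It is therefore the species loaded at the end of the second leg. Take $\eta'=\eta/10$. ∎

### 3.5. The cycle of pairs

Let $T_j$ be the map of the edge $P_j\to P_{j+1}$, with indices modulo 3. Let $\tau_j$ and $\tau_j^\iota$ be the actions of $T_j$ and $T_j^\iota$ on directions. In the reference system, (2.2) gives
$$\tau^0(s)=\frac34-\frac32s,\qquad\tau^1(s)=\frac{\frac34+\frac32s}{1+s/20}, \tag{3.6}$$
used for $s\ge0$ and $s\le0$ respectively. The maps $T^0$ and $T^1$ multiply the coordinate sum by $\gamma$ and $\gamma(1+s/20)$ respectively. Thus, for small $\varepsilon$, the following hold.

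**(T1)** On $[-2,2]$ we have $|(\tau_j^\iota)'|\ge1.2$, and the image of this interval contains $[-2,2]$. On the quadrant, $T_j^\iota$ multiplies the coordinate sum by a factor in $[0.94,1.07]$.

**(T2)** The map $\tau_j:[-1,1]\to[-1,1]$ is continuous and unimodal, with $1.45\le|\tau_j'|\le2$. Its turning point is near 0 and its maximum is near $3/4$.

**(T3)** There are points $s_j^*$ near $3/10$ with $\tau_j(s_j^*)=s_{j+1}^*$.

**Lemma 3.9.** *Let $\gamma>1$, and let $\varepsilon$ be small depending on $\gamma$. Let $z_0,\dots,z_k$ be either an orbit of the maps $T_j$, or the loads of successful legs between pairs with sufficiently large sizes. If branch 1 is used $N$ times, then*
$$|z_k|\le2|z_0|\gamma^{2k}e^{-N/800}.$$

*Proof.* Each step differs from the reference map by an arbitrarily small relative error. So, with $s_j=s(z_j)$,
$$|z_{j+1}|\le\gamma^2(1-s_j^-/20)|z_j|.$$
If step $j$ uses branch 1, then $s_j\le1/20$. If $|s_j|\le1/20$, then (3.6) gives $s_{j+1}\ge0.66$ and $s_{j+2}\le-1/20$. Hence at least $(N-2)/2$ indices $j<k$ have $s_j\le-1/20$. Each contributes a factor at most $e^{-1/400}$. ∎

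The next lemma shows that noise prevents a crash from following any prescribed itinerary for much more than $\log L$ legs.

**Lemma 3.10.** *There is $c_1>0$, independent of $\gamma$ and $G$, with the following property. Start from a loaded pair of large size $L$, and fix a word $(\iota_0,\dots,\iota_{k-1})$. The probability that the first $k$ legs succeed, have these symbols, and keep the size in $[L/2,L^2]$ is at most $L^3e^{-c_1k}$.*

*Proof.* Index the maps from the initial pair. By (T1), we can work backwards to find $\bar s_j\in[-2,2]$ with $\tau_j^{\iota_j}(\bar s_j)=\bar s_{j+1}$. For the successive loads $z_j$, put
$$x_j=\sqrt{|z_j|}\,\big(s(z_j)-\bar s_j\big).$$
Condition on the past at the start of leg $j$, and let $\hat L$ be the coordinate sum of $T_j^{\iota_j}z_j$. Apply the linear form $z\mapsto(z_1-z_2)-\bar s_{j+1}(z_1+z_2)$ to (3.5). If the leg succeeds with symbol $\iota_j$, then
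$$x_{j+1}=(1+o(1))(\mu+\Xi)+o(1),\qquad \mu=\sqrt{\hat L}\,\big(\tau_j^{\iota_j}(s(z_j))-\bar s_{j+1}\big),$$
uniformly as $L\to\infty$. Here $\Xi$ is the value of that form at $(T_j^{\iota_j}\xi+\xi')/\sqrt{\hat L}$.

By (T1), $|\mu|\ge1.15|x_j|$. The variable $\Xi$ is defined whichever symbol actually occurs. By (3.4), it has mean zero, $\mathbb E\Xi^2\ge c$ and $\mathbb E|\Xi|^5\le C$.

Let $F(x)=(D^2+x^2)^{-1}$ with $D\ge1$. We have $|F'''|\le CD^{-3}F$ and $F(\mu+t)\le2(1+t^2)F(\mu)$. Taylor's formula gives
$$\frac{\mathbb EF(\mu+\Xi)}{F(\mu)}\le1+\frac{3\mu^2-D^2}{(D^2+\mu^2)^2}\,\mathbb E\Xi^2+\frac C{D^3}.$$
If $|\mu|\le D/2$, the right side is at most $1-cD^{-2}$ for large $D$, and $F(\mu)\le F(x_j)$. If $|\mu|>D/2$, it is at most $1+CD^{-2}$, and $F(\mu)\le0.96F(x_j)$.

Fix $D$ large. There is then $c_1>0$ such that, for large $L$,
$$\mathbb E\big[F(x_{j+1});\ \text{leg }j\text{ succeeds with symbol }\iota_j\mid\text{past}\big]\le e^{-c_1}F(x_j).$$
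Iterate this inequality. We have $F(x_0)\le1$, and on the event in question $F(x_k)\ge(D^2+9L^2)^{-1}\ge L^{-3}$. ∎

## 4. Persistence and Extinction

We now fix the parameters. Choose $\delta\in(0,\frac12)$ so that, for every $k$, the number of words in $\{0,1\}^k$ with fewer than $\delta k$ ones is at most
$$\exp\big(k\min(c_1/2,\,0.3)\big). \tag{4.1}$$
Put $c_*=\delta/1600$, and choose $\gamma\in(1,1.01]$ with
$$\log\gamma\le\min(c_*/2,\ c_1c_*/160).$$
By Lemma 3.9,
$$|z_k|\le2|z_0|e^{-c_*k}\quad\text{whenever branch 1 is used at least }\delta k\text{ times.} \tag{4.2}$$
Put $\beta=\frac18\log_2\gamma$ and $G=2^{1/(1+\beta/2)}$. Choose $\eta>0$ with $G-\eta>1$ and
$$(\tfrac12+\eta)(G+\eta)<1<(\tfrac12-\eta)(G-\eta)^{1+\beta}. \tag{4.3}$$
Finally, take $\varepsilon$ so small that the results of Section 3 apply, and that each $T_j$ multiplies the size of vectors with direction $s_j^*$ by at least $\sqrt\gamma$. This defines $\mathcal U$.

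### 4.1. Diophantine and resonant parameters

Fix a $\psi$-line, and consider the values of $\theta$ for which it lies in $\mathcal U$. Let $z_0^\theta$ be the image of 1 under the map of the edge $4\to P_0$, and put $z_{j+1}^\theta=T_jz_j^\theta$.

Call $\theta$ *Diophantine* if $\sup_je^{c_*j}|z_j^\theta|<\infty$. Call it *resonant* if $s(z_j^\theta)=s_j^*$ for some $j$. In the resonant case,
$$|z_j^\theta|\ge c(\theta)\gamma^{j/2}\quad\text{for all }j. \tag{4.4}$$

**Lemma 4.1.** *Almost every $\theta$ is Diophantine, and the resonant values are dense.*

*Proof.* Every face other than $\{4,5,6\}$ contains a species outside that set, so $\psi$ vanishes on it. In particular, the maps $T_j$ do not depend on $\theta$.

On the face $\{4,5,6\}$, the process $\hat Y$ does not depend on $\theta$. Only $v_5$ changes, and it changes by $-\theta\lim_tP_t\psi_5$. This limit is positive by (3.1). Hence $s(z_0^\theta)$ is a nonconstant Möbius function of $\theta$, and it suffices to prove both claims for the initial direction.

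By (T2), the directions sharing an itinerary of length $k$ have measure at most $2\cdot1.45^{-k}$. Since $\log1.45>0.3$, the bound (4.1) and the Borel–Cantelli lemma show that almost every direction has at least $\delta k$ ones among its first $k$ symbols, for all large $k$. The first claim follows from (4.2).

For the second we use Williams's argument [18]. Each step stretches an interval by a factor at least $1.45$, or at least $1.45/2$ if the interval contains the turning point. Since $1.45^2>2$, two consecutive images of any interval must contain the turning points. The later one contains a point near 0 and a point near $3/4$. It therefore contains the corresponding $s_j^*$. ∎

**Lemma 4.2.** *Start from a 4-loaded state of size $L$, and let $k=\lfloor\frac14\log_2L\rfloor$. W.o.p. the next $k+2$ legs succeed, and the loads $z_0,\dots,z_k$ of the successive pairs satisfy*
$$\tfrac12L|z_j^\theta|\le|z_j|\le2L|z_j^\theta|.$$

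*Proof.* As long as the legs succeed, the sizes are at least $0.9^kL\ge L^{0.96}$. So all these legs succeed w.o.p.

By (3.3) and (T2), the errors $e_j=|s(z_j)-s(z_j^\theta)|$ satisfy $e_0\le CL^{-1/3}$ and $e_{j+1}\le2e_j+CL^{-0.32}$. Hence $e_j\le CL^{-0.07}$ for $j\le k$. The factor by which $T_j$ multiplies size is a Lipschitz function of the direction. So each step changes $|z_j|/|z_j^\theta|$ by a factor $1+O(L^{-0.07})$, and there are $O(\log L)$ steps. ∎

### 4.2. Persistence

**Proposition 4.1.** *If $\theta$ is Diophantine, the system is persistent.*

*Proof.* Constants may now depend on the system. Let $\rho=1+c_*/4$. We cut the path into *moves*. The starting point of each move carries a label and a value:

| Label | State | Value |
|---|---|---|
| pair | a loaded pair of size $L$ | $L^\rho$ |
| 4 | 4-loaded, of size $L$ | $w_1L$ |
| 3 | 3-loaded, of size $L$ | $w_2L$ |
| free | any state, with $L=\lvert Y\rvert$ | $w_3L^\rho$ |

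We shall choose $w_1,w_2,w_3$ and $L_0$, in this order, so that for $L\ge L_0$,
$$\mathbb E[\text{duration of the move}+\text{new value}]\le\text{old value}. \tag{4.5}$$
If an event of overwhelming probability used below fails, the move ends with the label *free*. Every move lasts at most $L^2$, and the coefficients of $Y$ are bounded. Such failures therefore contribute $o(1)$ to (4.5).

*Label pair.* Let $k=\lceil10c_1^{-1}\log L\rceil$. Run legs until the size is at most $L/2$ or $k$ legs are complete, and keep the label *pair*. By Lemma 3.9, all sizes are at most $CL^{1+c_*/8}$. So the duration is $o(L^\rho)$.

If the size never falls to $L/2$, then by (4.2) the itinerary has fewer than $\delta k$ ones. By Lemma 3.10 and (4.1), this has probability at most $L^3e^{-c_1k/2}\le L^{-2}$. The left side of (4.5) is thus at most $(L/2)^\rho+o(L^\rho)$.

*Label 4.* Run the legs of Lemma 4.2 until the load $z_k$ is reached, and assign the label *pair*. Since $\theta$ is Diophantine, the duration is at most $CL\sum_je^{-c_*j}$, and $|z_k|\le CL^{1-c_*/4}$. So $|z_k|^\rho=o(L)$, and (4.5) holds for large $w_1$.

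*Label 3.* Run one round, and assign the label 3 or 4 according to the outcome. By Lemma 3.8, the left side of (4.5) is at most
$$CL+(\tfrac12+\eta)(G+\eta)w_2L+2w_1L.$$
By (4.3), this is at most $w_2L$ for large $w_2$.

*Label free.* Apply Lemma 3.7. If $|Y|\le2\sqrt L$ is reached, keep the label *free*. Otherwise, run at most two legs to reach a state with one of the other three labels. The left side of (4.5) is at most $w_3(2\sqrt L)^\rho+C(1+w_1+w_2)L^\rho$. So (4.5) holds for large $w_3$.

When $L<L_0$, make a *short move*: wait one time unit and assign the label *free*. For a short move, the left side of (4.5) is bounded by a constant.

Start from any segment with the label *free*. Every move lasts at least one time unit. Summing over the moves that begin before time $t$ gives
$$t\le C+C\,\mathbb E\,\#\{\text{short moves begun before }t\}.$$
Each short move contributes at least $c>0$ to the conditional mean of $\int H(X(s))\,ds$. Hence
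$$\liminf_{t\to\infty}\frac1t\int_0^t\mathbb EH(X(s))\,ds>0.$$
By Lemma 3.1, $h>0$ and the system is persistent. ∎

### 4.3. Extinction

**Proposition 4.2.** *If $\theta$ is resonant, then $h=0$.*

*Proof.* Suppose that $\pi$ is an invariant probability measure on $\mathcal C_+^\circ$. Fix a large $L_0$, and let $O\subset\mathbb R^n$ be the bounded set of 3-loaded points with size in $[L_0,2L_0]$. By (3.2), $\mathbb P_\pi(Y(0)\in O)>0$.

Let $\Omega_m$ be the following event: $Y(0)\in O$, the first $m$ rounds return, the next round exits, and the conclusion of Lemma 4.2 then holds. By Lemma 3.8,
$$\mathbb P_\pi(\Omega_m)\ge c(\tfrac12-\eta)^m. \tag{4.6}$$
On $\Omega_m$, species 4 is loaded with a size $L\ge c(G-\eta)^m$. By (4.4) and Lemma 4.2, the last leg starts with size at least $cL^{1+\beta}$. It therefore ends after the time
$$N_m=c'(G-\eta)^{m(1+\beta)},$$
for a suitable $c'>0$.

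During a successful leg, $|Y|$ is at least a constant times the size. So after a fixed number of rounds, all these legs avoid $O$. Thus there is $t_*$ such that, for all large $m$, the event $\Omega_m$ is contained in
$$\Omega_m'=\{Y(0)\in O,\ Y(t)\notin O\text{ for }t_*\le t\le N_m\}.$$
The time shifts of $\Omega_m'$ by $jt_*$, for $0\le j\le N_m/t_*$, are pairwise disjoint. By stationarity, $\mathbb P_\pi(\Omega_m')\le t_*/N_m$.

Together with (4.6), this makes $[(\frac12-\eta)(G-\eta)^{1+\beta}]^m$ bounded in $m$, contrary to (4.3). So $\pi$ does not exist, and $h=0$ by Lemma 3.1. ∎

**Proof of Theorem 2.1.** Part (a) follows from Lemma 4.1 and Proposition 4.1.

For (b), the set $\{h=0\}$ is a $G_\delta$, because $h$ is upper semicontinuous. By Lemma 4.1 and Proposition 4.2, it is dense in the part of every $\psi$-line lying in $\mathcal U$, and hence in $\mathcal U$. Systems outside it are persistent.

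Suppose $h=0$. The bound (3.1) for negative parts gives $\sup_t\mathbb E\|X_t\|^{1/4}<\infty$. Since the time averages of $\mathbb EH(X(t))$ tend to zero, so do those of $\mathbb P(\min_iX_i(t)>a)$, for each $a>0$. The oscillation of $Y$ over a segment is tight, so the same is true of $\min_i\|X_{i,t}\|$. Uniform integrability now gives extinction on average.

For (c), the coefficients are bounded and Lipschitz, the noise is uniformly nondegenerate, and $x_if_i\le C-x_i/4$. The three assumptions of [13] follow, with the auxiliary function there taken constant.

Let $\pi$ be ergodic, with a nonempty set $A$ of missing species. Lemmas 3.2–3.4 apply to the present species when the missing ones are given depth $+\infty$. Suppose $A$ meets only one guild, or meets exactly two guilds $J\to K$ without containing $K$. Then Lemmas 3.3 and 3.4 show that the depth of some present species tends to infinity with positive probability. This contradicts stationarity.

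If $A=S\cup K$ is a face, then $\lambda_i(\pi)=-v_i^A$. This is close to 1 on $S$, and close to $-\bar v_i^S\le-1/10$ on $K$. In all remaining cases, (P) switches off every push, so $\lambda_i(\pi)=1+O(\varepsilon)$ on $A$. ∎

## 5. Applications

### 5.1. Threshold criteria

**Corollary 5.1.** *Let $n\ge10$. Suppose a sufficient condition for persistence, or for its failure, holds on an open subset of $\mathfrak S$. Then that subset does not meet $\mathcal U$. In particular, let $\Lambda$ be a continuous function on $\mathfrak S$ such that $\Lambda>0$ implies persistence and $\Lambda<0$ implies its failure. Then $\Lambda$ vanishes on $\mathcal U$.*

*Proof.* Both outcomes are dense in $\mathcal U$. ∎

The next corollary shows that the averaged form of extinction in Theorem 2.1(b) cannot be replaced by almost sure extinction.

**Corollary 5.2.** *Fix $\varphi\in\mathcal C_+^\circ$. For a residual set of systems in $\mathcal U$, persistence fails and yet $\mathbb P_\varphi(\min_iX_i(t)\to0)=0$.*

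*Proof.* Let $\mathcal U_k$ be the set of systems with
$$\mathbb P_\varphi\big(|Y(t)|\ge2\text{ for all }t\ge k\big)\ge1/k.$$
It is closed in $\mathcal U$, since the law of the path depends continuously on the system and the event is closed.

For Diophantine parameters, (4.5) gives infinitely many short moves almost surely. By (3.2), the process then visits $\{|Y|\le1\}$ at arbitrarily large times. These parameters are dense, so each $\mathcal U_k$ is nowhere dense. Remove $\bigcup_k\mathcal U_k$ from the set in Theorem 2.1(b). ∎

Thus, in the topology of $\mathfrak S$, the generic classification of [8] does not extend to $n\ge10$, even if invasion rates are replaced by other quantities.

### 5.2. Models with finitely many parameters

The phenomenon does not depend on having an infinite-dimensional space of coefficients. Let $n\ge10$, and consider the equations without delay
$$dX_i=X_i\,Q_i(u(X))\,dt+X_i\,dB_i,$$
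where the $Q_i$ are polynomials of degree at most $d$.

As a function of $u(x)$, the map $f^0$ is smooth on $[0,1]^n$, so it is a $C^1$ limit of polynomials. The map $\psi$ is itself a polynomial in $u(x)$. Hence, for large $d$, this finite-dimensional family meets $\mathcal U$ in a nonempty open set and is a union of $\psi$-lines.

By Theorem 2.1 and Fubini's theorem, Lebesgue-almost every coefficient vector in that open set is persistent. A dense $G_\delta$ set of them is extinct on average.

### 5.3. A dependent species

**Proof of Theorem 2.2.** Take a segment of a $\psi$-line inside the ball $\mathcal U$ for $n-1$ species. Let $H$ and $h(\theta)$ refer to this system. For a constant $a>0$, add a species driven by an independent Brownian motion:
$$d\log X_n=\big(aH(X_1,\dots,X_{n-1})-1-a\,u(X_n)\big)dt+dB_n. \tag{5.1}$$
The enlarged systems form a line segment in $\mathfrak S$.

By Lemma 3.1,
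$$\limsup_{t\to\infty}t^{-1}\log X_n(t)\le ah(\theta)-1\quad\text{a.s.}$$
The set $\{\theta:ah(\theta)<1\}$ is open by upper semicontinuity. It is dense because it contains $\{h=0\}$.

Now let $ah(\theta)>1$. The first $n-1$ species converge in law to their invariant measure $\pi$, and $\pi(H)=h(\theta)$. The drift in (5.1) is at most $-1$ for $X_n\ge1$, so $\mathbb EX_n(t)^{1/4}$ is bounded. Taking expectations in (5.1) therefore gives
$$\liminf_{t\to\infty}\frac1t\int_0^t\mathbb Eu(X_n(s))\,ds\ge h(\theta)-\frac1a>0.$$
So the enlarged system spends a positive mean fraction of time in some compact subset of $(0,\infty)^n$. By Lemma 3.1, it is persistent.

As $a\to\infty$, the sets $\{ah>1\}$ increase to $\{h>0\}$, which has full measure by Theorem 2.1(a). Any sufficiently large $a$ gives the required segment. ∎
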